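# Vortex precession at fixed angular momentum in a strongly coupled Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimum energy states of the two-dimensional Gross–Pitaevskii equation in a harmonic trap are determined at fixed angular momentum $l$, in the limit of strong coupling. For $l=n+s$ with $0<s<1$, the excitation energy is asymptotically proportional to $n+\sqrt s$. There are $n$ unit vortices near the center, and one more precesses at an explicit radius and velocity. Just below each integer $n\ge2$ the next vortex enters through a first order transition, and the precession velocity drops by a universal factor $4.92\ldots$. The boundary between symmetric and asymmetric vortex pairs is also obtained. Minimizers are shown to exist at every coupling.

## 1. Introduction

A Bose–Einstein condensate in an axially symmetric trap conserves its angular momentum, which need not be an integer per atom. Garaud, Dai and Niemi [1] minimized the Gross–Pitaevskii energy numerically at fixed angular momentum $0<l\le2$, for three values of the coupling. They found five regimes: one eccentric vortex (A), a centered vortex (B), an asymmetric pair (C), a symmetric pair (D), and states in which further vortices enter (E). The boundaries of regime D depend on the coupling and were located only numerically.

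Nenciu, Shen and Sparber [2] proved existence and orbital stability of such minimizers in superquadratic traps. They left the harmonic trap open, and they do not determine the vortices or the precession velocity. The closest rigorous description of vortices is that of Ignat and Millot [3, 4], who fix the angular velocity near its first critical value. Their bulk vortices all collect at the center, so they only reach angular momenta that tend to integers.

On the physical side, the Thomas–Fermi energy, angular momentum and velocity of one eccentric vortex are well known [5, 6]. Branches at fixed $l$ were computed in [7], and the symmetry breaking of a pair is known in point vortex models [8, 9].

Here the constrained problem is solved rigorously at strong coupling, for every bounded range of $l$. Near the integers the energy is resolved through the constant term, which gives both boundaries of regime D with explicit constants. The vortex ball, energy splitting and core estimates are standard tools [10–14]. They are stated in Appendix A, and Appendices B–D contain the proofs of the two theorems.

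## 2. Theoretical developments

The energy, norm and angular momentum are
$$
F=\int\Big\{\tfrac12|\nabla\psi|^2+\tfrac12|x|^2|\psi|^2+\tfrac g2|\psi|^4\Big\},\qquad N=\int|\psi|^2,\qquad L_z=\int\bar\psi\,\hat L\psi ,
$$
with $g>0$ and $\hat L=-i\,x\wedge\nabla$. Let $E(l)$ be the infimum of $F$ under $N=1$ and $L_z=l$. By complex conjugation we may take $l\ge0$.

**Proposition.** *The infimum $E(l)$ is attained for every $g>0$ and every $l$.*

*Proof.* A minimizing sequence has a subsequence that converges to some $\psi$, weakly in the energy space and strongly in $L^2\cap L^4$. The forms $-\frac12\nabla^2+\frac12|x|^2\pm\hat L$ are nonnegative, hence weakly lower semicontinuous. Therefore
$$F[\psi]+|l-L_z[\psi]|\le E(l).$$

Angular momentum lost in the limit can be restored by center of mass motion. Let $X$ and $\Pi$ be the mean position and momentum of $\psi$. Translation and multiplication by a plane wave give them arbitrary new values, while preserving $F-\frac12(|X|^2+|\Pi|^2)$ and $L_z-X\wedge\Pi$. Choose the new vectors orthogonal and of equal length, with
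$$X'\wedge\Pi'=X\wedge\Pi+l-L_z[\psi].$$
The new state has $L_z=l$. Since $|X\wedge\Pi|\le\frac12(|X|^2+|\Pi|^2)$, its energy is at most $F[\psi]+|l-L_z[\psi]|$. ∎

A minimizer that is not an eigenfunction of $\hat L$ obeys
$$
-\tfrac12\nabla^2\psi+\tfrac12|x|^2\psi+g|\psi|^2\psi=\mu\psi+\Omega\hat L\psi \tag{1}
$$
with unique multipliers. In the notation of [1], $\mu=-\lambda_N$ and $\Omega=-\lambda_z$. The time dependent solution precesses with angular velocity $\Omega$. A minimizer that is an eigenfunction minimizes $F$ in its eigenspace and solves (1) with $\Omega=0$. All minimizers are therefore smooth.

For $g\to\infty$ set
$$
\varepsilon=\sqrt{\frac{\pi}{4g}},\qquad \Lambda=\log\frac1\varepsilon,\qquad y=\sqrt\varepsilon\,x,\qquad a(y)=1-|y|^2 .
$$
The Thomas–Fermi cloud is the unit disc in $y$, and we call $a$ the *depth*.

Lemma A.1 covers the zeros of $\psi$ in $\{a>\Lambda^{-4}\}$ by disjoint discs of total radius at most $\Lambda^{-K}$, where $K$ is large and fixed. A *vortex* is one of these discs that meets $\{a\ge2\Lambda^{-4}\}$ and has winding number $d_i\neq0$. Its position $p_i$ is the center of the disc, and $a_i=a(p_i)$. The *weight* of a set of vortices is $\sum|d_i|a_i$.

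To leading order, a unit vortex costs the energy $2\varepsilon\Lambda a_i$ and carries the angular momentum $a_i^2$. This leads to the staircase
$$
h(l)=\lfloor l\rfloor+\sqrt{l-\lfloor l\rfloor},
$$
which is increasing and locally $\frac12$-Hölder. For numbers $b_j\in[0,1]$,
$$
\sum b_j\ \ge\ h\Big(\sum b_j^2\Big), \tag{2}
$$
with equality only if at most one $b_j$ lies in $(0,1)$. Indeed, by strict concavity of the square root, moving two squares apart at fixed sum lowers the left side, until one of them reaches $0$ or $1$.

## 3. Minimum energy states

All limits refer to $g\to\infty$, and the statements hold for every choice of minimizer.

**Theorem 1.** *Uniformly for $l$ in bounded sets,*
$$
E(l)-E(0)=2\varepsilon\,\big[\Lambda\,h(l)+O(\log\Lambda)\big]. \tag{3}
$$
*Fix $l=n+s$, with $n\ge0$ an integer and $0<s<1$. A minimizer has $n$ vortices of degree $+1$ that tend to the origin, and one vortex of degree $+1$ at a point $q$. The other vortices have weight $o(1)$. Moreover,*
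$$
|q|^2\to1-\sqrt s,\qquad \Omega=(1+o(1))\,\frac{\varepsilon\Lambda}{\sqrt s}. \tag{4}
$$

Thus regime A occupies every fixed $l\in(0,1)$, and regime C every fixed $l\in(1,2)$. Regimes D and E first occur in a shrinking window around $l=2$.

To resolve the window around an integer $n\ge1$, consider $n$ points and one further depth $u$. Define
$$
\mathcal E(p,u)=\Lambda\Big(\sum_{j=1}^n a(p_j)+u\Big)-\sum_{j\ne k}\log|p_j-p_k|
$$
on the set
$$
|p_j|\le\tfrac12,\qquad 0\le u\le\tfrac12,\qquad \sum_j a(p_j)^2+u^2\ge l. \tag{5}
$$
Write $I=\sum|p_j|^2$ and $M=n(n-1)/2$. Let $\gamma$ be the core constant (11).

**Theorem 2.** *Fix $n\ge1$. Uniformly for $|l-n|\le\Lambda^{-1/3}$,*
$$
E(l)-E(0)=2\varepsilon\Big[\min\mathcal E+\frac{n\gamma}\pi-\frac{n^2}2+o(1)\Big]. \tag{6}
$$
*A minimizer has $n$ vortices of degree $+1$ at points $p_j$, and there is a $u$ satisfying (5) such that $\mathcal E(p,u)=\min\mathcal E+o(1)$. All such near-minimizers of $\mathcal E$ obey $I+u=O(\Lambda^{-1/6})$.*

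*If $\Lambda u\to0$, the remaining vortices have weight $o(1/\Lambda)$. If $\Lambda u$ stays away from zero, they consist of one vortex of degree $+1$ at depth $u+o(1/\Lambda)$, and a set of weight $o(1/\Lambda)$. For $n\ge2$,*
$$
\Omega=(1+o(1))\,\varepsilon\Big(\Lambda+\frac MI\Big). \tag{7}
$$

The reduced problem can be solved explicitly. Let $U_*$ be the positive root of $1-U/2=e^{-U}$, and put
$$
\alpha_*=U_*(2-U_*),\qquad U_*\approx1.594,\qquad \alpha_*\approx0.648 .
$$
Also let $\mathcal W(z)=-\sum_{j\neq k}\log|z_j-z_k|$ on the sphere $\sum|z_j|^2=1$.

**Corollary 3 (entry of the next vortex).** *Let $n\ge2$ and $l=n-\alpha(M/\Lambda)^2$, with $\alpha\neq\alpha_*$ a fixed real number. Put*
$$
U=0\quad\text{if }\alpha>\alpha_*,\qquad U=1+\sqrt{1-\alpha}\quad\text{if }\alpha<\alpha_* .
$$
*Then $p/\sqrt I$ approaches the set of minimizers of $\mathcal W$, and*
$$
\frac{\Lambda u}M\to U,\qquad \frac{2\Lambda^2I}{M^2}\to\alpha+U^2,\qquad \Omega=(1+o(1))\frac{2\varepsilon\Lambda^2}{M(\alpha+U^2)} .
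$$

*Proof.* Dilating $p$ by $t>1$ lowers $\mathcal E$ by $2M\log t+\Lambda(t^2-1)I$. A near-minimizer can therefore be dilated, with $t\to1$, until the last constraint in (5) is an equality.

Put $\sigma=n-l$ and $I_4=\sum|p_j|^4\le I^2$. The constraint becomes $2I-I_4=\sigma+u^2$. Hence $I=\frac12(\sigma+u^2)(1+o(1))$, and
$$
\mathcal E=\Lambda\Big(n-\frac\sigma2\Big)+\Lambda\Big(u-\frac{u^2}2-\frac{I_4}2\Big)-M\log I+\mathcal W(p/\sqrt I). \tag{8}
$$
Write $u=MU'/\Lambda$. Up to a term independent of $(p,u)$, this equals
$$
M\big[(1+o(1))U'-\log(\alpha+U'^2)\big]+\mathcal W+o(1).
$$
It remains to minimize $f(U')=U'-\log(\alpha+U'^2)$ over $U'\ge0$ with $\alpha+U'^2>0$.

The derivative has the sign of $(U'-1)^2+\alpha-1$. For $\alpha\ge1$ the minimum is at $0$, and for $\alpha\le0$ it is at $U_+=1+\sqrt{1-\alpha}$. For $0<\alpha<1$ these are the two local minima. The difference $f(U_+)-f(0)$ has the positive $\alpha$-derivative $1/\alpha-1/(\alpha+U_+^2)$. Since $\alpha=U_+(2-U_+)$, the difference equals $U_++\log(1-U_+/2)$ and vanishes at $\alpha_*$. Finally, (7) gives $\Omega$. ∎

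The new vortex thus jumps to the depth $U_*M/\Lambda$ before $l$ reaches $n$. At the jump, $\Omega$ falls by the factor
$$
\frac{\alpha_*+U_*^2}{\alpha_*}=e^{U_*}\approx4.92,
$$
independently of $n$. At $l=n$ itself there are already $n+1$ vortices, the last at depth asymptotic to $n(n-1)/\Lambda$.

The same proof applies along any sequence with $\alpha\in[\frac12,\frac34]$. The quantity $M\Omega/(2\varepsilon\Lambda^2)$ then accumulates only in $[0,\frac13]\cup[\frac43,2]$, and in different components at the two endpoints. So for all large $g$, no choice of minimizers makes $\Omega$ continuous on $(n-1,n)$.

**Corollary 4 (the pair).** *Let $l=2-\sigma$, with $\Lambda^2\sigma\to\infty$ and $\sqrt\Lambda\,\sigma\to\beta\in[0,\infty)$. Then $\Lambda u\to0$ and $I\sim\sigma/2$. The angle between $p_1$ and $p_2$ tends to $\pi$, and*
$$
\frac{2|p_1||p_2|}{|p_1|^2+|p_2|^2}\ \longrightarrow\
\begin{cases}1,&\beta\le2,\\[2pt] \frac12\big(\sqrt{1+32/\beta^2}-1\big),&\beta>2.\end{cases}
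$$

*Proof.* Call this ratio $\chi$ and the angle $\theta$. Then
$$I_4=I^2(1-\chi^2/2),\qquad |p_1-p_2|^2=I(1-\chi\cos\theta).$$
We also have $\Lambda I^2=\beta^2/4+o(1)+o(\Lambda u)$ and $\log(1+u^2/\sigma)\le u/\sqrt\sigma=o(\Lambda u)$. Up to a term independent of $(p,u)$, (8) becomes
$$
(1+o(1))\Lambda u+\frac{\beta^2\chi^2}{16}-\log(1-\chi\cos\theta)+o(1).
$$
The minimum has $\Lambda u\to0$ and $\theta=\pi$. It has $\chi=1$ for $\beta\le2$, and $\chi(1+\chi)=8/\beta^2$ otherwise. ∎

The boundaries of the symmetric regime D are therefore
$$
l_{CD}=2-\frac{2+o(1)}{\sqrt\Lambda},\qquad l_{DE}=2-\frac{\alpha_*+o(1)}{\Lambda^2}. \tag{9}
$$
The first transition is continuous on the scale of the pair, and the second is of first order.

## 4. Exchange of vortices

A symmetric pair is exchanged after the time $\pi/\Omega$. The accompanying phase is $\pi\phi$, where $\phi=\mu/\Omega$ is the flux introduced in [1].

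Pairing (1) with $\psi$ gives $\mu+\Omega l=F+\frac g2\int|\psi|^4$. By (3) and the splitting (10) below, the right side differs by $O(\sqrt\Lambda)$ from its value $(1+o(1))/(2\varepsilon)$ at $l=0$. Inside regime D, equation (7) and the corollaries now give
$$
\Omega\sim\varepsilon\Big(\Lambda+\frac2{2-l}\Big),\qquad
\phi\sim\frac{2g}{\pi}\Big(\Lambda+\frac2{2-l}\Big)^{-1}.
$$

## 5. Summary and outlook

At strong coupling the minimum energy follows the staircase (3), and the precession obeys (4) and (7). The sequence of regimes observed in [1] is recovered, with the boundaries (9). A first order entry of a new vortex occurs below every integer $n\ge2$.

The convergence is logarithmic, so these formulas are not quantitative predictions at the couplings used in [1], where $\Lambda$ is at most about $3$. The symmetry of the pair is established asymptotically. Exact symmetry, uniqueness, and the vortices of negligible weight remain open.

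## Appendix A. Rescaling and standard estimates

Write $\psi(x)=\sqrt{2\varepsilon/\pi}\,\eta(y)v(y)$, where $v=1$ corresponds to the positive minimizer at $l=0$. The norm constraint is $\int\eta^2|v|^2=\pi/2$. The Lassoued–Mironescu splitting [10, 11] gives
$$
F-E(0)=\frac{2\varepsilon}\pi G(v),\qquad G=\int\tfrac12\eta^2|\nabla v|^2+P,\qquad P=\int\frac{\eta^4(1-|v|^2)^2}{4\varepsilon^2}. \tag{10}
$$
Put $j=\operatorname{Im}(\bar v\nabla v)$, $\nu=\operatorname{curl}j/(2\pi)$ and $\xi(r)=\int_r^\infty\eta^2s\,ds$. Then $|\nu|\le|\nabla v|^2/(2\pi)$, and integration by parts gives $L_z=4\int\xi\,d\nu$.

We use the following known bounds, from [3, Proposition 2.1] and [11, Section 2]:

- $|\eta^2-a_+|\le C\varepsilon^{1/3}$ on the plane, and in $C^1$ on compact subsets of the unit disc;
- $\xi\le C(a_++\varepsilon^{1/3})\eta^2$;
- the chemical potential at $l=0$ is $(1+o(1))/(2\varepsilon)$.

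The mass constraint then gives $\int_{|y|>1}\eta^2=O(\varepsilon^{1/3})$ and $4\xi=a_+^2+O(\varepsilon^{1/3})$. Throughout, $\delta=\Lambda^{-4}$.

**Lemma A.1.** *Let $v$ be smooth with $G(v)\le C_0\Lambda$, and fix $K\ge30$. The set $\{a>\delta,\ ||v|-1|>\Lambda^{-2}\}$ is covered by disjoint discs of total radius at most $\Lambda^{-K}$. The discs $B_i$ that meet $\{a\ge2\delta\}$ satisfy:*

*(i) $\int_{B_i}\frac12\eta^2|\nabla v|^2\ge\pi|d_i|a_i(\Lambda-C\log\Lambda)$;*

*(ii) $|\int\varphi\,d\nu-\sum d_i\varphi(p_i)|\le C\Lambda^{5-K}\|\nabla\varphi\|_\infty$ for Lipschitz $\varphi$ supported in $\{a\ge2\delta\}$;*

*(iii) $L_z=\sum d_ia_i^2+O(\Lambda^{-3})$.*

*Proof.* On the disc $\{a>\delta\}$ we have $\int|\nabla v|^2\le C\Lambda^5$ and $\int(1-|v|^2)^2\le C\varepsilon^2\Lambda^9$. By the coarea formula, the stated set can be covered by discs of total radius $r_0=C\varepsilon\Lambda^{11}$.

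The Jerrard–Sandier construction [12, Chapter 4] grows these to total radius $r=\Lambda^{-K}$. Each final disc inside the domain satisfies
$$\tfrac12\int|\nabla(v/|v|)|^2\ge\pi|d_i|\log(r/r_0),$$
where the integral omits the initial discs. There $|v|\ge1-\Lambda^{-2}$ and $\eta^2\ge a_i(1-\Lambda^{-2})$, which gives (i).

For (ii), put $\hat v=v/\max(|v|,\frac12)$. Then $|j(v)-j(\hat v)|\le C|1-|v|^2||\nabla v|$, whose integral is $O(\varepsilon\Lambda^7)$. The measure $\nu(\hat v)$ is supported in the discs, has mass $d_i$ in $B_i$, and has total variation $O(\Lambda^5)$. This proves (ii).

For (iii), let $\xi_\delta$ be the value of $\xi$ at $a=2\delta$, and apply (ii) to $\varphi=4(\xi-\xi_\delta)_+$. The remainder $\min(\xi,\xi_\delta)\le C\delta\eta^2$ contributes $O(\delta\Lambda)$. Also $\varphi(p_i)=a_i^2+O(\delta^2)$, and $\sum|d_i|\le C/\delta$ by (i). ∎

Put $e_\varepsilon(w)=\frac12|\nabla w|^2+(1-|w|^2)^2/(4\varepsilon^2)$. The core constant of [13] is
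$$
\gamma=\lim_{T\to\infty}\Big[\min\Big\{\int_{B_T}e_1(w):\ w=\frac z{|z|}\text{ on }\partial B_T\Big\}-\pi\log T\Big]. \tag{11}
$$

**Lemma A.2** (see [14]). *Suppose that $\varepsilon\to0$ and $\nu(w_\varepsilon)\to D\delta_0$, with $D\ge1$, in the dual norm of the Lipschitz functions vanishing on $\partial B_1$. Then*
$$\liminf\Big(\int_{B_1}e_\varepsilon(w_\varepsilon)-\pi D\log\frac1\varepsilon\Big)>-\infty .$$
*For $D=1$ this lower limit is at least $\gamma$.*

Finally we compute the flow energy of a cluster. Let $|p_j|\le R$, where $\Lambda^{-1}\le R\to0$. Let $D_j$ be positive integers with sum $n$. Let $\rho=\Lambda^{-\kappa}$, with $10\le\kappa\le K$, and assume $|p_j-p_k|\ge\rho\Lambda^{10}$ for $j\neq k$. Define
$$
H=-\sum D_j\log\max(|y-p_j|,\rho),\qquad \Theta=\sum D_j\arg(y-p_j),
$$
$$
W=\sum D_j^2\log\frac1\rho-\sum_{j\ne k}D_jD_k\log|p_j-p_k| .
$$
Take a radial cutoff $\zeta$, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. On $\{a\ge2\delta\}$ set
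$$
\Phi=\zeta H-(1-\zeta)\,n\log|y|-\tfrac n2a-c_\delta .
$$
Here $c_\delta=O(\delta^2)$ makes $\Phi$ vanish at $a=2\delta$. Extend $\Phi$ by zero and put $V=-\nabla^\perp\Phi$.

**Lemma A.3.** *Both $\frac12\int|V|^2/\eta^2$ and $\frac12\int_{\mathbb R^2\setminus\bigcup B(p_j,\rho)}\eta^2|\nabla\Theta|^2$ equal*
$$\pi(W-n^2/2)+O(R\log\Lambda)+o(1).$$

*Proof.* For $|y|>\sqrt R$ we have $\nabla\Theta=ny^\perp/|y|^2+O(R/|y|^2)$. Where $a\ge2\delta$, the same holds for $V/a$. This region contributes $\pi n^2(\log R^{-1/2}-\frac12)+o(1)$ to either integral.

In $B_{\sqrt R}$ the weight is $1+O(R)$ and $V=-\nabla^\perp H+O(|y|)$. Also $|\nabla\Theta|=|\nabla H|$ outside the small discs, while $\int|\nabla H|^2=o(1)$ inside them. Green's formula gives
$$\tfrac12\int_{B_{\sqrt R}}|\nabla H|^2=\pi W+\pi n^2\log\sqrt R+o(1).$$
This is $O(\log\Lambda)$, so the weight changes it by $O(R\log\Lambda)$. Adding the two regions proves the claim. ∎

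## Appendix B. Trial states

Let $Q$ be a minimizer in (11) for $T=\Lambda$, extended by $z/|z|$, and put $Q_p(y)=Q((y-p)/\varepsilon)$. For $0\le\tau\le1+\delta$ and a height $0\le t\le\frac12$, define the dipole
$$
Z=Q_q\,\overline{Q_{q^*}},\qquad q=(1+\delta-\tau,\,t),\qquad q^*=(1+\delta+\tau,\,t).
$$
It is real at $\tau=0$. Its depth $u=a_+(q)\le2\tau$ vanishes for $\tau\le\delta$.

Outside the cores, $|\nabla Z|=2\tau/(|y-q||y-q^*|)$. The weight obeys
$$\eta^2\le\min(u+2|y-q|,\ 2|y-q^*|)+C\varepsilon^{1/3}.$$
The unweighted energy is $O(\Lambda)$ in total, and at most $\pi\Lambda+C$ in $B(q,\tau)$ when $\tau\ge\delta$. Integration gives
$$
G(Z)\le\pi u\Lambda+C\tau+o(1). \tag{12}
$$

For a product of a bounded number of such factors, $\nu$ is supported in the cores. So $L_z$ is the sum of the squared depths, up to $O(\varepsilon^{1/3})$. Normalization multiplies the product by $1+O(\varepsilon^2\Lambda^2)$, which changes $G$ by $o(1)$ and preserves this formula for $L_z$.

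**All values of $l$.** Place dipoles at the heights $1/\Lambda,2/\Lambda,\dots$, and open them one after another from $\tau=0$ to $\tau=1+\delta$. Cross terms between different dipoles are $O(\log\Lambda)$. When $m$ dipoles are fully open and the next has depth $u$,
$$
L_z=m+u^2+O(\Lambda^{-2}),\qquad G\le\pi\Lambda(m+u)+C\log\Lambda .
$$
Along this path $L_z$ varies continuously from $0$, so it takes the value $l$. Since $m+u=h(m+u^2)$, Hölder continuity gives
$$
\min G\le\pi\Lambda h(l)+\pi C_1\log\Lambda. \tag{13}
$$

**The window $|l-n|\le\Lambda^{-1/3}$.** Stop the same path where the squared depths sum to $l$. This gives a configuration in (5) with $\mathcal E\le\Lambda h(l)+C\log\Lambda$.

Consider any configuration with such a bound. Its logarithmic terms are nonnegative, so (2) gives $|p_j-p_k|\ge\Lambda^{-C}$. Subtracting the constraint gives
$$
\sum a(p_j)(1-a(p_j))+u(1-u)\le h(l)-l+C\frac{\log\Lambda}\Lambda\le C\Lambda^{-1/6}.
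$$
Hence $I+u=O(\Lambda^{-1/6})$, as stated in Theorem 2.

Take a minimizer $(p,u)$ of $\mathcal E$. Dilating $p$ lowers $\mathcal E$ (for $n=1$, move $p_1$ outward instead), so the constraint is an equality. Dilate further, until $\sum a(p_j)^2$ has fallen by $\Lambda^{-3}$. Now use the trial state $Z\prod Q_{p_j}$, with $Z$ at height zero.

Its angular momentum is below $l$ at $\tau=0$, and above $l$ at depth $(u^2+2\Lambda^{-3})^{1/2}$. So $L_z=l$ at some depth not exceeding $u+2\Lambda^{-3/2}$, where $\tau=O(\Lambda^{-1/6})$. The cross term between $Z$ and the cluster is $O(\tau\log(2/\tau))+o(1)=o(1)$.

For a large fixed $\kappa$, each disc $B(p_j,\rho)$ contributes $\pi a(p_j)\log(\rho/\varepsilon)+\gamma+o(1)$. Add (12) and Lemma A.3, and use $|p_j|^2\log\Lambda\to0$. The result is
$$
\frac{\min G}\pi\le\min\mathcal E+\frac{n\gamma}\pi-\frac{n^2}2+o(1). \tag{14}
$$

## Appendix C. Lower bounds and vortex positions

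Let $v$ be a minimizer. By (13), Lemma A.1 applies. It suffices to argue along subsequences.

### C.1 Leading order

Lemma A.1(iii) and (2) give
$$
\sum_{d_i>0}d_ia_i\ge h(l)-C\Lambda^{-3/2}. \tag{15}
$$
Together with Lemma A.1(i) and (13), this proves (3). It also shows that
$$
\sum|d_i|a_i=h(l)+O\Big(\frac{\log\Lambda}\Lambda\Big), \tag{16}
$$
and that the vortices of negative degree have weight $O(\log\Lambda/\Lambda)$.

Only kinetic energy enters Lemma A.1(i). Consequently, $P$ and the energy outside the vortices are $O(\log\Lambda)$. The kinetic energy in each vortex is $\pi|d_i|a_i\Lambda+O(\log\Lambda)$.

*Fixed $l=n+s$.* List the depths of the positive vortices, with multiplicity $d_i$, as $b_1\ge b_2\ge\cdots$. Since $b_k\le C/k$, their termwise limits have squares summing to $l$. Their sum is at most $h(l)$. The equality case of (2) forces the limit $(1,\dots,1,\sqrt s,0,\dots)$, and (16) shows that the tail has weight $o(1)$. So there are central vortices of total degree $n$, one unit vortex $q$ with $a(q)\to\sqrt s$, and a set of weight $o(1)$.

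*The window.* Subtracting Lemma A.1(iii) from (16) gives
$$
\sum|d_i|a_i(1-a_i)+2\sum_{d_i<0}|d_i|a_i^2\le C\Lambda^{-1/6}.
$$
Thus the vortices with $a_i\ge\frac12$, which we call central, have positive degrees and lie in $B_R$ with $R=C\Lambda^{-1/12}$. The others have weight $O(\Lambda^{-1/6})$. By Lemma A.1(iii), the central degrees sum to $n$.

In both cases the noncentral vortices are called outer.

### C.2 The central vortices

Assume $n\ge1$. Take a large $\kappa_0$, to be fixed below, and $K\ge2(\kappa_0+21n^2)+30$. Among the exponents $\kappa=\kappa_0+21m$, with $0\le m\le n^2$, there is one for which no distance between central vortices lies in $[\rho\Lambda^{-10},\rho\Lambda^{10}]$, where $\rho=\Lambda^{-\kappa}$.

Group together the central vortices closer than $\rho\Lambda^{-10}$. Choose one position $p_j$ in each group, and let $D_j$ be the total degree of the group.

By Lemma A.1(ii), the rescaled vorticity in the core $B(p_j,\rho)$ converges to $D_j\delta_0$. Let $m_0=a(p_j)+O(\rho)$ be the minimum of $\eta^2$ there. The energy density is at least $m_0\,e_{\varepsilon/\sqrt{m_0}}(v)$. Lemma A.2 therefore gives
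$$
G(v;B(p_j,\rho))\ge\pi D_j\Big(a(p_j)\Lambda-\log\frac1\rho\Big)+\begin{cases}\gamma+o(1),&D_j=1,\\ -C,&D_j\ge2.\end{cases} \tag{17}
$$

For fixed noninteger $l$, replace the disc around $q$ by $B(q,1/\Lambda)$. The same argument bounds its energy below by $\pi a(q)\Lambda-\pi C_2\log\Lambda$. Neither $C_1$ nor $C_2$ depends on $\kappa_0$ or $K$.

Let $\omega$ be the union of the cores and the outer vortex discs. On its complement use the identity
$$
\tfrac12\eta^2|\nabla v|^2=j\cdot V-\frac{|v|^2|V|^2}{2\eta^2}+\tfrac12\eta^2\Big|\nabla v-\frac{iVv}{\eta^2}\Big|^2,
$$
and call the integral of the last term $\mathcal R$.

On the cores, $|V|\le C\Lambda^{-10}/\rho$. On the outer discs, $|V|^2/\eta^2\le C$. Hence $\int_\omega|v|^2|V|^2/\eta^2=O(\Lambda^{-2})$, and Cauchy–Schwarz gives $\int_\omega|j\cdot V|=o(1)$. The first two terms may thus be integrated over the plane. The bound on $P$ allows us to replace $|v|^2$ by $1$ in the second.

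By Lemma A.1(ii),
$$
\int j\cdot V=2\pi\int\Phi\,d\nu=2\pi\Big(W-\frac{n^2}2\Big)+O(S_2)+o(1),\qquad S_2=\sum_{\rm outer}|d_i|a_i^2 .
$$
Here we used $\Phi=O(a^2)$ away from the origin. Subtracting the value in Lemma A.3 yields
$$
\int_{\omega^c}\tfrac12\eta^2|\nabla v|^2=\pi\Big(W-\frac{n^2}2\Big)+\mathcal R+O(S_2+R\log\Lambda)+o(1). \tag{18}
$$

Now add (17), (18) and the bounds for the outer discs. The mutual logarithmic terms in $W$ are nonnegative. The outer vortices other than $q$ have weight $o(1)$, so their total error in Lemma A.1(i) is $o(\log\Lambda)$. Using (15), we obtain
$$
\frac G\pi\ge\Lambda h(l)+\Big[\kappa\sum_j(D_j^2-D_j)-C_2-o(1)\Big]\log\Lambda .
$$
Choose $\kappa_0>C_1+C_2+10$. Comparison with (13) forces every $D_j=1$. This proves the statements about vortices in Theorem 1.

### C.3 The constant term in the window

In the window, $S_2+R\log\Lambda=o(1)$. Let $S_1=O(\Lambda^{-1/6})$ be the outer weight. The outer discs have kinetic energy at least $\pi\Lambda S_1-o(1)$. Define
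$$
u^2=\sum_{{\rm outer},\,d_i>0}d_ia_i^2+C_3\Lambda^{-3}.
$$
For $C_3$ large, Lemma A.1(iii) shows that $(p,u)$ satisfies (5). Also $u\le S_1+o(1/\Lambda)$.

Let $P'$ be the part of $P$ outside the cores. Equations (17) and (18) give
$$
\frac G\pi\ge\mathcal E(p,u)+\frac{n\gamma}\pi-\frac{n^2}2+\Lambda(S_1-u)+\frac{\mathcal R+P'}\pi-o(1).
$$
Together with (14), this proves (6) and the near-minimality of $(p,u)$. It also gives equality up to $o(1)$ in (17), and
$$
S_1=u+o(1/\Lambda),\qquad \mathcal R\to0,\qquad P'\to0. \tag{19}
$$

If $\Lambda u\to0$, the outer weight is $o(1/\Lambda)$. If $\Lambda u$ stays away from zero, the deepest positive outer vortex has depth at least
$$(u^2-C_3\Lambda^{-3})/S_1=u-o(1/\Lambda).$$
By (19) it has degree one, and all the others have weight $o(1/\Lambda)$.

## Appendix D. The precession velocity

Let $X$ be a smooth vector field with compact support in the unit disc. Put $w=X\cdot\nabla v-cv$, with $c$ chosen so that $w$ preserves the norm to first order. Then
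$$
c=\frac1\pi\int\operatorname{div}(\eta^2X)(1-|v|^2)=O(m),\qquad m=\int\eta^4\big|1-|v|^2\big|\le C\varepsilon\sqrt P .
$$
In both applications below $L_z'(v)w\neq0$, so the constraints are independent. Equation (1) then reads
$$
G'(v)w=\frac{\pi\Omega}{2\varepsilon}\,L_z'(v)w .
$$

We have $|G'(v)v|\le C\Lambda+m/\varepsilon^2$ and $L_z'(v)v=2l$. Integration by parts gives
$$
L_z'(v)w=4\int\eta^2\,X\cdot y\,d\nu+O(m),
$$
$$
\begin{aligned}
G'(v)w=-\int\Big[&\tfrac12|\nabla v|^2\operatorname{div}(\eta^2X)-\eta^2\sum_{i,k}\partial_iX_k\operatorname{Re}(\partial_i\bar v\,\partial_kv)\\
&+\operatorname{div}(\eta^4X)\frac{(1-|v|^2)^2}{4\varepsilon^2}\Big]+O\Big(m\Lambda+\frac{m^2}{\varepsilon^2}\Big).
\end{aligned}\tag{20}
$$

**Fixed $l=n+s$.** Let $X$ equal the constant vector $q$ near $q$, and vanish near the origin and the boundary. The energy localization in C.1 gives
$$G'(v)w=2\pi\Lambda|q|^2+O(\log\Lambda).$$
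Lemma A.1(ii) gives $L_z'(v)w=4a(q)|q|^2+o(1)$. Since $a(q)\to\sqrt s\in(0,1)$, equation (4) follows.

**The window, $n\ge2$.** Take $X=\zeta(y)\,y$. We evaluate three contributions to the integral in (20).

*Potential energy.* Let $P_j$ be the part of $P$ in the $j$th core. Apply Lemma A.2 with $\varepsilon$ replaced by $t\varepsilon$, and subtract the equality in (17). For every fixed $t>0$ this gives
$$(1-t^{-2})P_j\le\pi\log t+o(1).$$
Letting $t\to1$ from both sides shows that $P_j\to\pi/2$. Since $P'\to0$, the potential term contributes $\pi n+o(1)$. Splitting $m$ between the cores and their complement also gives $m=o(\varepsilon)$, so the error in (20) is $o(1)$.

*Kinetic energy in the cores.* On $B_{1/4}$ the two kinetic terms combine to $\frac12|\nabla v|^2\,y\cdot\nabla\eta^2$. In the $j$th core, $y\cdot\nabla\eta^2=-2|p_j|^2+O(\rho)$ and $\frac12\int|\nabla v|^2=\pi\Lambda+O(\log\Lambda)$. The cores contribute $-2\pi\Lambda I+o(1)$.

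*Kinetic energy outside the cores.* The coefficients are $O(|y|^2+\varepsilon^{1/3})$, and $\int|y|^2|V|^2$ is bounded. Since $\mathcal R\to0$, we may replace $\nabla v$ by $iVv/\eta^2$. The disc $B_{\sqrt R}$ then contributes $O(R\log\Lambda)=o(1)$. Outside it the field may be replaced by $ny^\perp/|y|^2$, which gives in the limit
$$
\int\frac{n^2}{|y|^2}\Big[\tfrac12\operatorname{div}(a\zeta y)-a\zeta\Big]=\pi n^2\int_0^\infty(a\zeta)'\,dr=-\pi n^2 .
$$

Altogether $G'(v)w=2\pi(\Lambda I+M)+o(1)$. The separation of the vortices gives $I\ge\rho^2$. By the choice of $K$, Lemma A.1(ii) then gives $L_z'(v)w=4I(1+o(1))$. The ratio proves (7) and completes the proof of Theorem 2. ∎
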